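\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}{Setup}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\KS}{\operatorname{KS}}
\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}

\title{Quantization in polarization via covariant symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

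\begin{abstract}
	Wang and Yau proved that a prequantized symplectic manifold $(M,\omega,L)$ with a nonsingular polarization carries a star product for which a filtered sheaf of quantizable functions acts exactly on polarized sections of every $L^{\otimes k}$, extending the Kostant--Souriau operators. We give a short proof of this theorem, using no Fedosov connection and no Poincar\'e--Birkhoff--Witt map.

	We start from the algebra generated by the Kostant--Souriau operators, taken for all $k$ at once. Its elements become functions when they are evaluated on polarized sections whose covariant derivative vanishes at a point. The Leibniz rule then shows that composition of operators extends to a unique star product.

	The argument allows an auxiliary line bundle and identifies the level-$k$ algebra with the sheaf of transverse differential operators. For a suitable choice of data, it produces exactly the star product and the actions of Wang and Yau.
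\end{abstract}

\maketitle

\section{Introduction}
A function that preserves a polarization acts on polarized sections by its Kostant--Souriau operator \cite{Kos1970, Sou1970}. Products of these operators still act on polarized sections, and one would like to regard them as functions multiplied by a star product. Chan--Leung--Li \cite{ChaLeuLi2023} achieved this for K\"ahler polarizations, and Wang--Yau \cite{WanYau2025} for all nonsingular polarizations. The purpose of this paper is to prove the theorem of Wang and Yau by an elementary symbol calculation.

We work in the more general of the two settings considered in \cite{WanYau2025}.

\begin{setup}
	\label{Setup}
	Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, and let $L$ be a prequantum line bundle, with curvature $-\sqrt{-1}\,\omega$. Let $P \subset TM_\mathbb{C}$ be a complex Lagrangian subbundle that is \emph{Nirenberg integrable}: the rank of $P \cap \overline{P}$ is constant, and $P$ and $P + \overline{P}$ are involutive. Let $\bL$ be a complex line bundle with a connection whose curvature $R^\bL$ vanishes on $P \times P$. Put $L^{(k)} := L^{\otimes k} \otimes \bL$ and $\hbar_k := \tfrac{\sqrt{-1}}{k}$ for $k \in \mathbb{Z}^+$.
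\end{setup}

A function or section is \emph{polarized} if its (covariant) derivative vanishes along $P$. We write $\cO$ for the sheaf of polarized functions and $\cL^{(k)}$ for the sheaf of polarized sections of $L^{(k)}$. A function $f$ \emph{preserves} $P$ if its Hamiltonian vector field satisfies $[X_f, Y] \in P$ for all local sections $Y$ of $P$.

\begin{theorem}[Wang--Yau]
	\label{Theorem: first}
	Under Setup \ref{Setup}, there are a star product $\star$ on $\cC_M^\infty[[\hbar]]$, a subsheaf of filtered algebras
	\begin{equation*}
		\cC_{M,\hbar}^{(<\infty)} = \bigcup_{r \geq 0} \cC_{M,\hbar}^{(r)}, \qquad \cC_{M,\hbar}^{(0)} \subset \cC_{M,\hbar}^{(1)} \subset \cdots,
	\end{equation*}
	and actions $\rho_k$ of $\cC_{M,\hbar}^{(<\infty)}$ on $\cL^{(k)}$, one for each $k \in \mathbb{Z}^+$, such that the following hold.
	\begin{enumerate}
		\item We have $\cC_{M,\hbar}^{(0)} = \cO$. For $f, g \in \cO$ and $s \in \cL^{(k)}$, we have $f \star g = fg$ and $\rho_k(f)s = fs$.
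		\item A formal function lies in $\cC_{M,\hbar}^{(1)}$ if and only if it equals $f_0 + \hbar f_1$ for smooth functions $f_0, f_1$ such that
		\begin{equation}
			\label{Equation: first order condition}
			f_0 \text{ preserves } P \quad \text{and} \quad (df_1 - \iota_{X_{f_0}} R^\bL)\vert_P = 0.
		\end{equation}
		It then acts by the operator
		\begin{equation}
			\label{Equation: KS}
			\KS_k(f_0 + \hbar f_1) := \hbar_k \nabla_{X_{f_0}} + f_0 + \hbar_k f_1.
		\end{equation}
	\end{enumerate}
\end{theorem}

If $\bL$ is the trivial flat bundle, the condition on $f_1$ says that $f_1 \in \cO$. Then $X_{f_1}$ is a section of $P$, so on polarized sections \eqref{Equation: KS} is the Kostant--Souriau operator of $f_0 + \hbar_k f_1$. This case is \cite[Theorem 1.1]{WanYau2025}, and the general case is in \cite[Subsections 5.2 and 5.3]{WanYau2025}.

Sections of $\cC_{M,\hbar}^{(<\infty)}$ are called \emph{formal quantizable functions}. We define the sheaf of \emph{level-$k$ quantizable functions} as the quotient
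\begin{equation}
	\label{Equation: level k}
	\cO_k^{(<\infty)} := \cC_{M,\hbar}^{(<\infty)} \big/ (\hbar - \hbar_k)\, \cC_{M,\hbar}^{(<\infty)},
\end{equation}
filtered by the images $\cO_k^{(r)}$ of the sheaves $\cC_{M,\hbar}^{(r)}$. Our construction also gives \cite[Theorem 1.2]{WanYau2025}.

\begin{theorem}[Wang--Yau]
	\label{Theorem: second}
	For the objects constructed in the proof of Theorem \ref{Theorem: first}, each $\rho_k$ induces an isomorphism of sheaves of filtered algebras from $\cO_k^{(<\infty)}$ onto the sheaf $\tD_{L^{(k)}}$ of transverse differential operators on $L^{(k)}$.
\end{theorem}

In \cite{WanYau2025}, both kinds of quantizable functions are defined through flat sections of a Fedosov connection. Proposition \ref{Proposition: comparison} shows that a particular choice of our data gives the same star product, the same filtered sheaves and the same actions. That paper also contains a transverse PBW theorem and an estimate for Toeplitz-type operators on tori. These are separate statements, which we neither use nor reprove.

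\subsection{Geometric mechanism behind Theorems \ref{Theorem: first} and \ref{Theorem: second}}
\quad\par
We construct the operators first and the star product last. Let $\cA$ be the sheaf of algebras generated by the sequences $(\KS_k(f))_{k \in \mathbb{Z}^+}$. It is globally defined, and it acts on every $\cL^{(k)}$ by definition. In complex Darboux coordinates $(z,p)$ adapted to $P$, its sections are the standard-ordered operators $\Op(f)$, where $f$ is a polynomial in $p$ and $\hbar$ with coefficients in $\cO$.

The polynomial $f$ depends on the coordinates. To obtain a global symbol, we choose at each $x \in M$ the jet of a polarized section $\varepsilon_x^{(k)}$ whose value at $x$ is $1$ and whose covariant derivative at $x$ is $0$. The symbol $\sigma(A)$ of $A = (A_k)_k$ is the polynomial in $\hbar$ determined by
\begin{equation*}
	\sigma(A)(x)\big\vert_{\hbar = \hbar_k} = \big(A_k \varepsilon_x^{(k)}\big)(x).
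\end{equation*}
The main calculation (Proposition \ref{Proposition: symbol formula}) is that, in coordinates,
\begin{equation*}
	\sigma(\Op(f)) = Sf, \qquad S = \operatorname{Id} + \hbar S_1 + \hbar^2 S_2 + \cdots,
\end{equation*}
where the $S_r$ are differential operators. Hence $S$ is defined and invertible on all formal smooth functions, and it carries the standard-ordered product to a local star product for which $\sigma$ is multiplicative. There is only one such product, because polynomials realize all finite jets. The local products therefore agree on overlaps.

The only results quoted in this proof are the local theorems of Nirenberg and Rawnsley recalled in Theorem \ref{Theorem: local input}. Both are also used in \cite{WanYau2025}.

\subsection{Relation to previous work}
\quad\par
The statements above are due to Wang and Yau, and the tools we use have well-known precedents. Our contribution is to combine these tools into a proof that works for every nonsingular polarization.

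\subsubsection{Fedosov constructions}
\quad\par
Extending the approach of \cite{ChaLeuLi2023}, the proof in \cite{WanYau2025} splits transverse jet bundles by PBW maps, analyzes the resulting Kapranov connections, and extracts from them a solution of Fedosov's equation \cite{Fed1994}. The theorems then follow from several quasi-isomorphisms. None of these steps is needed here. Donin \cite{Don2003} constructed polarized star products by Fedosov's method, and we use complex Darboux coordinates in the same way as he does. Transverse jets and Fedosov connections have more recently been applied to coisotropic A-branes by Leung--Yau--Ye \cite{LeuYauYe2026}.

\subsubsection{Covariant symbols and complete symbols}
\quad\par
Evaluating an operator on a family of states indexed by the points of $M$ is Berezin's idea of a covariant symbol \cite{Ber1974}. Cahen--Gutt--Rawnsley \cite{CahGutRaw1995} and Karabegov \cite{Kar1999} obtained star products from symbols of holomorphic differential operators, on bounded symmetric domains and on flag manifolds respectively. On an arbitrary K\"ahler manifold, Karabegov \cite{Kar1996} constructed star products from local algebras of operators, without Fedosov's method.

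On a cotangent bundle, our symbol can be chosen to be Widom's complete symbol \cite{Wid1980}. The associated quantization was studied by Pflaum \cite{Pfl1996} and Bordemann--Neumaier--Waldmann \cite{BorNeuWal1998}. The formula for $S$ is a form of the classical expansion of an operator applied to an oscillating exponential; see \cite[Section 18.1]{Hor1985}.

\subsubsection{Operators depending on the level}
\quad\par
Tsygan \cite[Section 17]{Tsy2015} obtains a bundle of Weyl algebras by formally replacing $k$ with $1/\hbar$ in the jets of Rees rings of polarized differential operators on $L^{\otimes k}$, twisted by half-forms. The sheaf $\cA$ rests on the same idea of treating the level as a variable.

\subsection{Structure of the paper}
\quad\par
Section \ref{Section: operators} defines $\cA$ and describes it in coordinates. Section \ref{Section: symbols} introduces the covariant symbol and computes it. Section \ref{Section: star products} proves Theorems \ref{Theorem: first} and \ref{Theorem: second} and treats cotangent bundles as an example. Appendix \ref{Section: comparison}, on which these proofs do not depend, compares the result with the construction of \cite{WanYau2025}.

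\subsection{Notations}
\quad\par
Functions are complex valued, $\cC_M^\infty$ is the sheaf of smooth functions, and every connection is denoted by $\nabla$. Greek letters $\alpha, \beta$ denote multi-indices in $\mathbb{N}^n$. Spans, unions, images and quotients are taken in the sense of sheaves, and $f \in \mathcal{F}$ means that $f$ is a local section of $\mathcal{F}$.

Our signs are $\iota_{X_f}\omega = df$ and $\{f,g\} = X_f g$. A \emph{star product} is an associative $\mathbb{C}[[\hbar]]$-bilinear product $f \star g = \sum_{r \geq 0} \hbar^r C_r(f,g)$ with unit $1$, where the $C_r$ are bidifferential operators, $C_0(f,g) = fg$, and $C_1(f,g) - C_1(g,f) = \{f,g\}$.

\section{The algebra generated by Kostant--Souriau operators}
\label{Section: operators}
Subsection \ref{Subsection: charts} provides coordinates adapted to $P$, and Subsection \ref{Subsection: standard ordering} recalls standard ordering in these coordinates. Subsection \ref{Subsection: KS} defines the sheaf $\cA$ and identifies it locally with the standard-ordered operators.

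\subsection{Polarized charts}
\label{Subsection: charts}
\quad\par
We use the following two classical facts.

\begin{theorem}
	\label{Theorem: local input}
	Let $P \subset TM_\mathbb{C}$ be Nirenberg integrable. Near every point of $M$:
	\begin{enumerate}
		\item \textup{(Nirenberg \cite{Nir1957})} the annihilator of $P$ in $T^*M_\mathbb{C}$ has a frame of exact $1$-forms;
		\item \textup{(Rawnsley \cite{Raw1977, Raw1979})} a complex line bundle with a connection whose curvature vanishes on $P \times P$ has a nowhere vanishing polarized section.
	\end{enumerate}
\end{theorem}

Since $P$ is Lagrangian, part (2) applies to $L$ as well as to $\bL$. Thus $M$ is covered by \emph{polarized charts}: open sets $U$ with functions $z^1, \dots, z^n \in \cO(U)$ whose differentials form a frame of the annihilator of $P$, and with polarized frames $e$ of $L$ and $\be$ of $\bL$. The connection forms of these frames vanish on $P$, so there are smooth functions $p_j, b_j$ on $U$ with
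\begin{equation*}
	\nabla e = \sqrt{-1} \sum_j p_j \, dz^j \otimes e, \qquad \nabla \be = \sum_j b_j \, dz^j \otimes \be.
\end{equation*}
We trivialize $L^{(k)}$ by $e^{\otimes k} \otimes \be$. Then $\cL^{(k)}\vert_U = \cO\vert_U$ and
\begin{equation}
	\label{Equation: connection}
	\hbar_k \nabla = \hbar_k d + \sum_j (\hbar_k b_j - p_j) \, dz^j.
\end{equation}
The functions $z^j, p_j$ need not be real, but the next lemma lets us calculate with them as with ordinary Darboux coordinates.

\begin{lemma}
	\label{Lemma: Darboux}
	In a polarized chart, the following hold.
	\begin{enumerate}
		\item We have $\omega = \sum_j dz^j \wedge dp_j$, and the forms $dz^j, dp_j$ are a frame of $T^*U_\mathbb{C}$.
		\item The vector fields $\partial_{z^j}, \partial_{p_j}$ of the dual frame commute, and the $\partial_{p_j}$ span $P$. In particular, each $\partial_{z^j}$ preserves $\cO$.
		\item A smooth function $f$ has the same $r$-jet at $x \in U$ as the polynomial
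		\begin{equation*}
			\sum_{\lvert \alpha \rvert + \lvert \beta \rvert \leq r} \frac{(\partial_z^\alpha \partial_p^\beta f)(x)}{\alpha! \, \beta!} \, (z - z(x))^\alpha (p - p(x))^\beta.
		\end{equation*}
	\end{enumerate}
\end{lemma}
\begin{proof}
	The curvature of $L$ is $\sqrt{-1} \sum_j dp_j \wedge dz^j$, which gives the formula for $\omega$. Since $\omega^n$ vanishes nowhere, the $2n$ forms are linearly independent at each point. A bracket of two members of the dual frame annihilates every $z^j$ and every $p_j$, so it is zero. The common kernel of the $dz^j$ is $P$, and it is spanned by the $\partial_{p_j}$. Finally, the operators $\partial_z^\alpha \partial_p^\beta$ with $\lvert \alpha \rvert + \lvert \beta \rvert \leq r$ span the differential operators of order at most $r$ over $\cC^\infty(U)$. Each of them takes the same value at $x$ on $f$ and on the displayed polynomial.
\end{proof}

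In particular, the Hamiltonian vector field of $f$ is
\begin{equation}
	\label{Equation: Hamiltonian}
	X_f = \sum_j \big( (\partial_{p_j} f) \, \partial_{z^j} - (\partial_{z^j} f) \, \partial_{p_j} \big).
\end{equation}

\subsection{Standard ordering}
\label{Subsection: standard ordering}
\quad\par
On a polarized chart $U$, the \emph{standard-ordered product} is
\begin{equation*}
	f \star_0 g := \sum_\alpha \frac{\hbar^{\lvert \alpha \rvert}}{\alpha!} \, (\partial_p^\alpha f)(\partial_z^\alpha g), \qquad f, g \in \cC_U^\infty[[\hbar]].
\end{equation*}
Because the vector fields commute, both bracketings of $f \star_0 g \star_0 h$ expand to
\begin{equation*}
	\sum_{\alpha, \beta, \gamma \in \mathbb{N}^n} \frac{\hbar^{\lvert \alpha + \beta + \gamma \rvert}}{\alpha! \, \beta! \, \gamma!} \, (\partial_p^{\alpha + \beta} f)(\partial_z^\alpha \partial_p^\gamma g)(\partial_z^{\beta + \gamma} h).
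\end{equation*}
Together with \eqref{Equation: Hamiltonian}, this shows that $\star_0$ is a star product on $U$.

Let $\Pol \subset \cC_U^\infty[[\hbar]]$ be the sheaf of polynomials in $p_1, \dots, p_n, \hbar$ with coefficients in $\cO$. The coefficients are unique, as one sees by applying the operators $\partial_p^\alpha$, beginning with the top degree. Let $\Pol^{(r)}$ consist of the polynomials of total degree at most $r$ in $p$ and $\hbar$. Then $\Pol^{(r)} \star_0 \Pol^{(r')} \subset \Pol^{(r+r')}$. Since $f \star_0 p_j = f p_j$ and $f \star_0 \hbar = f\hbar$, the sheaf $\Pol^{(r)}$ is spanned, for $r \geq 1$, by the $r$-fold $\star_0$-products of sections of $\Pol^{(1)}$.

For $f = \sum a_{\alpha,m} \hbar^m p^\alpha \in \Pol$, define operators on $\cL^{(k)}\vert_U = \cO\vert_U$ by
\begin{equation*}
	\Op_k(f) := \sum a_{\alpha,m} \hbar_k^m (\hbar_k \partial_z)^\alpha, \qquad \Op(f) := (\Op_k(f))_{k \in \mathbb{Z}^+}.
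\end{equation*}
Sequences of operators are composed term by term. The Leibniz rule
\begin{equation*}
	(\hbar_k \partial_z)^\beta \circ a = \sum_{\alpha \leq \beta} \binom{\beta}{\alpha} \hbar_k^{\lvert \alpha \rvert} (\partial_z^\alpha a) \, (\hbar_k \partial_z)^{\beta - \alpha}, \qquad a \in \cO,
\end{equation*}
gives
\begin{equation}
	\label{Equation: Op is multiplicative}
	\Op(f) \Op(g) = \Op(f \star_0 g), \qquad f, g \in \Pol.
\end{equation}

\subsection{Kostant--Souriau operators}
\label{Subsection: KS}
\quad\par
Let $\cK$ be the sheaf of formal functions $f_0 + \hbar f_1$ that satisfy \eqref{Equation: first order condition}. For $f \in \cK$, let $\KS(f) := (\KS_k(f))_{k \in \mathbb{Z}^+}$, where $\KS_k(f)$ is restricted to $\cL^{(k)}$.

\begin{lemma}
	\label{Lemma: KS}
	On a polarized chart, $\KS(\cK) = \Op(\Pol^{(1)})$. In particular, $\KS_k(f)$ preserves $\cL^{(k)}$ for all $f \in \cK$.
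\end{lemma}
\begin{proof}
	Let $f_0, f_1$ be smooth functions and put $a^j := \partial_{p_j} f_0$. By \eqref{Equation: Hamiltonian}, we have $dz^j([X_{f_0}, \partial_{p_l}]) = -\partial_{p_l} a^j$. So $f_0$ preserves $P$ if and only if all $a^j$ lie in $\cO$, that is, if and only if
	\begin{equation*}
		f_0 = a + \sum_j a^j p_j \quad \text{with } a, a^1, \dots, a^n \in \cO.
	\end{equation*}
	Assume this, and put $c := f_1 + \sum_j a^j b_j$. Since $R^\bL = \sum_j db_j \wedge dz^j$,
	\begin{equation*}
		(df_1 - \iota_{X_{f_0}} R^\bL)(\partial_{p_l}) = \partial_{p_l} f_1 + \sum_j a^j \partial_{p_l} b_j = \partial_{p_l} c.
	\end{equation*}
	Thus the second condition in \eqref{Equation: first order condition} says that $c \in \cO$, and $f_0 + \hbar f_1 \mapsto f_0 + \hbar c$ is a bijection from $\cK$ to $\Pol^{(1)}$. On polarized sections, \eqref{Equation: connection} and \eqref{Equation: Hamiltonian} give
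	\begin{align*}
		\KS_k(f_0 + \hbar f_1) &= \sum_j a^j (\hbar_k \partial_{z^j} + \hbar_k b_j - p_j) + f_0 + \hbar_k f_1\\
		&= \sum_j a^j \hbar_k \partial_{z^j} + a + \hbar_k c = \Op_k(f_0 + \hbar c). \qedhere
	\end{align*}
\end{proof}

\begin{definition}
	Inside the sheaf of algebras $\prod_{k \in \mathbb{Z}^+} \mathcal{E}nd_\mathbb{C}(\cL^{(k)})$, let $\cA^{(0)}$ be $\cO$, acting by multiplication at every level. For $r \geq 1$, let $\cA^{(r)}$ be the span of the $r$-fold products of sections of $\KS(\cK)$. Put $\cA := \bigcup_r \cA^{(r)}$.
\end{definition}

This definition involves no chart. On any polarized chart $U$, Lemma \ref{Lemma: KS} and \eqref{Equation: Op is multiplicative} give
\begin{equation}
	\label{Equation: local form of A}
	\cA^{(r)}\vert_U = \Op(\Pol^{(r)}) \qquad \text{for all } r \geq 0.
\end{equation}
Hence $\cA$ is a sheaf of filtered algebras on $M$.

\section{Covariant symbols}
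\label{Section: symbols}
We now attach a formal function to each section of $\cA$. Subsection \ref{Subsection: peak families} chooses the jets on which the operators are evaluated, and Subsection \ref{Subsection: symbol formula} computes the result in a chart.

\subsection{Peak families}
\label{Subsection: peak families}
\quad\par
A \emph{polarized jet} at $x$ is an infinite jet at $x$ each of whose finite truncations is the jet of a polarized section. Every calculation below uses only finitely many derivatives at $x$, so we may handle such a jet as though it were a polarized section near $x$.

\begin{definition}
	Let $E$ be $L$ or $\bL$. A \emph{peak family} for $E$ assigns to each $x \in M$ a polarized jet $\varepsilon_x$ at $x$ of the bundle $E \otimes E_x^*$, such that
	\begin{equation}
		\label{Equation: peak}
		\varepsilon_x(x) = 1, \qquad (\nabla \varepsilon_x)(x) = 0,
	\end{equation}
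	and such that, for each $r$, the $r$-jets of the $\varepsilon_x$ form a smooth section of $J^rE \otimes E^*$.
\end{definition}

Here $J^rE$ is the bundle of $r$-jets of $E$. The constant line $E_x^*$ serves only to give a meaning to the equation $\varepsilon_x(x) = 1$.

\begin{lemma}
	Peak families exist.
\end{lemma}
\begin{proof}
	On a polarized chart $U$, let $t$ be the polarized frame of $E$, and write $\nabla t = \sum_j \theta_j \, dz^j \otimes t$. Then
	\begin{equation*}
		\varepsilon_x^U := \Big( 1 - \sum_j \theta_j(x) (z^j - z^j(x)) \Big) \, t \otimes t(x)^{-1}
	\end{equation*}
	defines a peak family over $U$. Take a partition of unity $(\chi_U)$ subordinate to a cover by polarized charts, and put $\varepsilon_x := \sum_U \chi_U(x) \varepsilon_x^U$. For fixed $x$, the weights $\chi_U(x)$ are constants with sum $1$. Hence $\varepsilon_x$ is polarized and satisfies \eqref{Equation: peak}, and its jets are smooth in $x$.
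\end{proof}

Fix peak families $\varepsilon$ for $L$ and $\beps$ for $\bL$, and put $\varepsilon_x^{(k)} := \varepsilon_x^{\otimes k} \otimes \beps_x$. This jet again satisfies \eqref{Equation: peak}. For $A = (A_k)_k \in \cA$, define a function $\sigma_k(A)$ by
\begin{equation*}
	\sigma_k(A)(x) := \big( A_k \varepsilon_x^{(k)} \big)(x) \in \mathbb{C}.
\end{equation*}

\subsection{The symbol formula}
\label{Subsection: symbol formula}
\quad\par
The following proposition is the main step of the proof.

\begin{proposition}
	\label{Proposition: symbol formula}
	On each polarized chart there is a series $S = \operatorname{Id} + \sum_{r \geq 1} \hbar^r S_r$, in which $S_r$ is a differential operator of order at most $2r$ with $S_r 1 = 0$, such that for every $f \in \Pol$ the series $Sf$ is polynomial in $\hbar$ and
	\begin{equation}
		\label{Equation: symbol formula}
		\sigma_k(\Op(f)) = (Sf)\vert_{\hbar = \hbar_k} \qquad \text{for all } k \in \mathbb{Z}^+.
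	\end{equation}
\end{proposition}
\begin{proof}
	Fix $x$ in the chart and put $\ell_x := \sum_j p_j(x)(z^j - z^j(x))$. Write
	\begin{equation*}
		\varepsilon_x = \exp\big( -\sqrt{-1}(\ell_x + \phi_x) \big) \, e \otimes e(x)^{-1}, \qquad \beps_x = v_x \, \be \otimes \be(x)^{-1},
	\end{equation*}
	where $\phi_x$ and $v_x$ are polarized jets of functions with $\phi_x(x) = 0$ and $v_x(x) = 1$. At $x$, the differential of $-\sqrt{-1}\,\ell_x$ cancels the connection form of $e$. So $(\nabla \varepsilon_x)(x) = -\sqrt{-1} \, d\phi_x(x)$, and \eqref{Equation: peak} says that $\phi_x$ vanishes to second order at $x$.

	Since $-\sqrt{-1}\,k = 1/\hbar_k$, the jet $\varepsilon_x^{(k)}$ is represented in the chart by
	\begin{equation*}
		\exp(\ell_x/\hbar_k) \, w, \qquad w := \exp(\phi_x/\hbar_k) \, v_x = \sum_{m \geq 0} \frac{\hbar_k^{-m}}{m!} \, \phi_x^m v_x.
	\end{equation*}
	Moving $\hbar_k \partial_{z^j}$ past the factor $\exp(\ell_x/\hbar_k)$ turns it into $p_j(x) + \hbar_k \partial_{z^j}$. The $p_j(x)$ are constants, so the binomial theorem gives
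	\begin{equation*}
		\sigma_k(\Op(f))(x) = \sum_\alpha \frac{\hbar_k^{\lvert \alpha \rvert}}{\alpha!} \, (\partial_z^\alpha w)(x) \cdot (\partial_p^\alpha f)(x)\big\vert_{\hbar = \hbar_k}.
	\end{equation*}
	This sum is finite because $f$ is polynomial in $p$. Now put
	\begin{equation*}
		c_{\alpha,m}(x) := \frac{1}{\alpha! \, m!} \big( \partial_z^\alpha (\phi_x^m v_x) \big)(x),
	\end{equation*}
	where the subscript $x$ is held fixed during the differentiation. These functions are smooth in $x$ and independent of $k$. Since $\phi_x^m$ vanishes to order $2m$ at $x$, we have $c_{\alpha,m} = 0$ when $2m > \lvert \alpha \rvert$. Therefore \eqref{Equation: symbol formula} holds with
	\begin{equation}
		\label{Equation: S}
		S := \sum_\alpha \ \sum_{0 \leq m \leq \lvert \alpha \rvert/2} \hbar^{\lvert \alpha \rvert - m} \, c_{\alpha,m} \, \partial_p^\alpha.
	\end{equation}
	In each term, the exponent of $\hbar$ is at least $\lvert \alpha \rvert/2$. So no negative power of $\hbar$ occurs, and the coefficient of $\hbar^r$ is a finite sum of terms with $\lvert \alpha \rvert \leq 2r$. The only term with $\alpha = 0$ is $c_{0,0} = 1$. Every other term is divisible by $\hbar$ and annihilates constants.
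\end{proof}

A polynomial is determined by its values at the infinitely many points $\hbar_k$. By \eqref{Equation: local form of A} and Proposition \ref{Proposition: symbol formula}, we may therefore make the following definition, which refers to no chart.

\begin{definition}
	The \emph{covariant symbol} of $A \in \cA$ is the unique formal function $\sigma(A)$, locally polynomial in $\hbar$, whose value at $\hbar = \hbar_k$ is $\sigma_k(A)$ for every $k \in \mathbb{Z}^+$.
\end{definition}

On a polarized chart $U$, we have
\begin{equation}
	\label{Equation: sigma and S}
	\sigma(\Op(f)) = Sf, \qquad f \in \Pol.
\end{equation}
The series $S$ is invertible on $\cC_U^\infty[[\hbar]]$, and its inverse $\sum_{m \geq 0} (\operatorname{Id} - S)^m$ is again a series of differential operators. By \eqref{Equation: local form of A} and \eqref{Equation: sigma and S}, the morphism $\sigma \colon \cA \to \cC_M^\infty[[\hbar]]$ is injective.

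\section{A construction of star products via covariant symbols}
\label{Section: star products}
Subsection \ref{Subsection: star product} extends the composition of operators to a star product. Subsections \ref{Subsection: formal} and \ref{Subsection: non-formal} deduce Theorems \ref{Theorem: first} and \ref{Theorem: second}, and Subsection \ref{Subsection: example} gives an example.

\subsection{Star products induced by peak families}
\label{Subsection: star product}

\begin{proposition}
	\label{Proposition: star product}
	There is a unique star product $\star$ on $M$ such that
	\begin{equation}
		\label{Equation: multiplicative}
		\sigma(A) \star \sigma(B) = \sigma(AB) \qquad \text{for all local sections } A, B \text{ of } \cA.
	\end{equation}
\end{proposition}
\begin{proof}
	On a polarized chart $U$, define
	\begin{equation*}
		f \star_U g := S(S^{-1}f \star_0 S^{-1}g).
	\end{equation*}
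	This product is associative, and its coefficient of $\hbar^r$ is a bidifferential operator of total order at most $2r$. It has unit $1$ because $S1 = 1$. Since $S \equiv \operatorname{Id}$ modulo $\hbar$, it agrees with $\star_0$ modulo $\hbar$, and its commutator agrees with that of $\star_0$ modulo $\hbar^2$. So $\star_U$ is a star product. It satisfies \eqref{Equation: multiplicative} by \eqref{Equation: Op is multiplicative}, \eqref{Equation: local form of A} and \eqref{Equation: sigma and S}.

	Let $\star'$ be any star product satisfying \eqref{Equation: multiplicative} on an open subset $V \subset U$. For smooth functions $f, g$ on $V$, write
	\begin{equation*}
		Sf \star' Sg - Sf \star_U Sg = \sum_{r \geq 0} \hbar^r \Delta_r(f,g),
	\end{equation*}
	where the $\Delta_r$ are bidifferential operators. By \eqref{Equation: sigma and S} and \eqref{Equation: multiplicative}, the left side vanishes when $f$ and $g$ are polynomials in $z$ and $p$. Such polynomials realize every finite jet at every point, by Lemma \ref{Lemma: Darboux}(3). Hence all $\Delta_r$ vanish, and $\star' = \star_U$ on $V$ because $S$ is invertible.

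	This proves uniqueness. It also shows that the products of two charts agree on their intersection, so the $\star_U$ define a star product on $M$.
\end{proof}

\subsection{Formal quantizable functions}
\label{Subsection: formal}

\begin{proof}[Proof of Theorem \ref{Theorem: first}]
	Take $\star$ from Proposition \ref{Proposition: star product}, and put
	\begin{equation*}
		\cC_{M,\hbar}^{(r)} := \sigma(\cA^{(r)}), \qquad \rho_k(\sigma(A)) := A_k.
	\end{equation*}
	Since $\sigma$ is injective and multiplicative, $\cC_{M,\hbar}^{(<\infty)}$ is a subsheaf of filtered algebras and $\rho_k$ is a well-defined action on $\cL^{(k)}$.

	For $f \in \cO$, the equation $\varepsilon_x^{(k)}(x) = 1$ shows that multiplication by $f$ has symbol $f$. This proves (1). For $f = f_0 + \hbar f_1 \in \cK$, the two equations \eqref{Equation: peak} for $\varepsilon_x^{(k)}$ give $\sigma_k(\KS(f)) = f_0 + \hbar_k f_1$, so $\sigma(\KS(f)) = f$. As $\cA^{(1)} = \KS(\cK)$, we conclude that $\cC_{M,\hbar}^{(1)} = \cK$ and $\rho_k(f) = \KS_k(f)$. This proves (2).
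\end{proof}

\subsection{Non-formal quantizable functions}
\label{Subsection: non-formal}
\quad\par
By Lemma \ref{Lemma: Darboux}(3), the $r$-jet of $u \in \cO$ at $x$ is determined by the numbers $(\partial_z^\alpha u)(x)$ with $\lvert \alpha \rvert \leq r$. Polynomials in $z$ realize all values of these numbers. Hence the $r$-jets of polarized sections form a subbundle $\widetilde{J}^r L^{(k)} \subset J^r L^{(k)}$, on which these derivatives are fibre coordinates.

A \emph{transverse differential operator} of order at most $r$ is an operator $s \mapsto \Phi(\mathfrak{j}^r s)$ that maps $\cL^{(k)}$ to itself, where $\Phi \colon \widetilde{J}^r L^{(k)} \to L^{(k)}$ is a smooth vector bundle map and $\mathfrak{j}^r s$ is the $r$-jet of $s$. This is the notion of \cite[Subsection 2.4]{WanYau2025}, where preservation of $\cL^{(k)}$ is written as $d_P \circ \Phi = 0$. We denote the sheaf of these operators by $\tD_{L^{(k)}}^{(r)}$, and the union over $r$ by $\tD_{L^{(k)}}$.

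\begin{lemma}
	\label{Lemma: transverse operators}
	On a polarized chart, an operator $\sum_{\lvert \alpha \rvert \leq r} a_\alpha \partial_z^\alpha \colon \cO \to \cC_U^\infty$ with smooth coefficients determines these coefficients. It preserves $\cO$ if and only if all $a_\alpha$ lie in $\cO$. The operators with this property are exactly the sections of $\tD_{L^{(k)}}^{(r)}$.
\end{lemma}
\begin{proof}
	The operator sends $z^\beta$ to $\beta! \, a_\beta$ plus an $\cO$-linear combination of the $a_\alpha$ with $\lvert \alpha \rvert < \lvert \beta \rvert$. By induction on $\lvert \beta \rvert$, the coefficients are determined, and they lie in $\cO$ if the operator preserves $\cO$. The converse follows from Lemma \ref{Lemma: Darboux}(2). The last assertion follows by writing $\Phi$ in the fibre coordinates above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: second}]
	The central element $\hbar \in \cK$ acts by $\hbar_k$, so $\rho_k$ descends to an algebra homomorphism on the quotient \eqref{Equation: level k}. On a polarized chart, $S$ is a $\mathbb{C}[\hbar]$-linear bijection from $\Pol$ to $\cC_{M,\hbar}^{(<\infty)}$ that maps $\Pol^{(r)}$ onto $\cC_{M,\hbar}^{(r)}$, and $\rho_k \circ S = \Op_k$. It therefore identifies $\cO_k^{(r)}$ with the polynomials in $p$ of degree at most $r$ over $\cO$, and the action becomes
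	\begin{equation*}
		\sum_{\lvert \alpha \rvert \leq r} a_\alpha p^\alpha \longmapsto \sum_{\lvert \alpha \rvert \leq r} a_\alpha \hbar_k^{\lvert \alpha \rvert} \partial_z^\alpha.
	\end{equation*}
	Since $\hbar_k \neq 0$, Lemma \ref{Lemma: transverse operators} shows that this is a bijection onto $\tD_{L^{(k)}}^{(r)}$ for every $r$.
\end{proof}

\subsection{Example: cotangent bundles}
\label{Subsection: example}
\quad\par
Let $\pi \colon M = T^*B \to B$ be a cotangent bundle with Liouville form $\theta$ and vertical polarization. Take $\omega = d\theta$ and $L = (M \times \mathbb{C}, d - \sqrt{-1}\,\theta)$, and let $\bL$ be trivial with $\beps_x = 1$. Coordinates $z^j$ on $B$ and the frame $e = 1$ give a polarized chart in which the functions $-p_j$ are the usual fibre coordinates. A connection on $B$, with exponential map $\operatorname{Exp}$, gives the peak family
\begin{equation*}
	\varepsilon_x = \exp\big( \sqrt{-1} \, \langle \xi, \operatorname{Exp}_q^{-1} \pi(\,\cdot\,) \rangle \big), \qquad x = (q, \xi) \in T^*B.
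\end{equation*}
Here $\phi_x$ is linear in $\xi$, so $c_{\alpha,m}$ is a homogeneous polynomial of degree $m$ in $p$. By \eqref{Equation: S}, the operator $S - \operatorname{Id}$ preserves the total degree in $p$ and $\hbar$ and raises the power of $\hbar$. It is thus nilpotent on $\Pol^{(r)}$, and $\cC_{M,\hbar}^{(r)} = S(\Pol^{(r)}) = \Pol^{(r)}$. The formal quantizable functions are therefore the polynomials in $\hbar$ and the fibre coordinates, as in \cite[Subsection 5.5]{WanYau2025}.

\appendix

\section{Comparison with the construction of Wang and Yau}
\label{Section: comparison}
This appendix identifies our objects with those of \cite{WanYau2025}, and so it has to quote that paper. There one fixes a Lagrangian complement $Q$ of $P$ and a torsion-free connection on $Q \cong TM_\mathbb{C}/P$. Let $\star'$ be the resulting star product. Let $\cB^{(r)}$ and $\cB_k^{(r)}$ be the resulting sheaves of formal and level-$k$ quantizable functions of order $r$, and let $\rho'_k$ denote their actions. We use the fact that $\star'$, $\cB^{(r)}$ and $\rho'_k$ satisfy Theorem \ref{Theorem: first}, together with the following description \cite[Subsections 3.4, 4.3, 5.3 and 5.4]{WanYau2025}.
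\begin{itemize}
	\item A polarized section $s$ of $E \in \{L, \bL, L^{(k)}\}$ has a covariant Taylor series
	\begin{equation*}
		J_s = \sum_{m \geq 0} \frac{1}{m!} (\nabla^{\mathrm{sym}})^m s,
	\end{equation*}
	which is a section of $\widehat{\operatorname{Sym}}\, Q^* \otimes E$. Here $\nabla^{\mathrm{sym}}$ is the symmetrized covariant derivative along $Q$.
	\item A section $a$ of $\widehat{\operatorname{Sym}}\, Q^* \otimes \operatorname{Sym} P^*[\hbar]$ acts fibrewise on $\widehat{\operatorname{Sym}}\, Q^* \otimes L^{(k)}$ by a standard-ordered operator $a \circledast_k^{\mathrm{F}}$. Elements of $Q^*$ act by multiplication, elements of $P^* \cong Q$ act by $\hbar_k$ times differentiation, and $\hbar$ acts by $\hbar_k$.
	\item Each $f \in \cB^{(r)}$ has a flat lift $a$ of total degree at most $r$ in $P^*$ and $\hbar$, whose component of degree zero in $Q^*$ and $P^*$ is $f$. A section of $\cB_k^{(r)}$ is a section $a$ of $\widehat{\operatorname{Sym}}\, Q^* \otimes \operatorname{Sym}^{\leq r} P^*$ that is flat for the Fedosov connection at $\hbar = \hbar_k$. In both cases, the action sends $s$ to the polarized section $s'$ with $J_{s'} = a \circledast_k^{\mathrm{F}} J_s$.
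\end{itemize}

In a polarized chart, the degree-$m$ term of $J_s$ is $\sum_{\lvert \alpha \rvert = m} (\partial_z^\alpha s)(dz)^\alpha/\alpha!$ plus terms with fewer derivatives of $s$. So $s \mapsto J_s(x)$ is a bijection from the polarized jets at $x$ to the fibre of $\widehat{\operatorname{Sym}}\, Q^* \otimes E$, and it depends smoothly on $x$. The terms of degree $0$ and $1$ are $s$ and $\nabla s$. Hence the equations
\begin{equation}
	\label{Equation: special peaks}
	J_{\varepsilon_x}(x) = 1, \qquad J_{\beps_x}(x) = 1
\end{equation}
define peak families for $L$ and $\bL$.

\begin{proposition}
	\label{Proposition: comparison}
	For the peak families \eqref{Equation: special peaks}, we have $\star = \star'$, $\cC_{M,\hbar}^{(r)} = \cB^{(r)}$ and $\rho_k = \rho'_k$. Evaluation of flat lifts at $\hbar = \hbar_k$ induces isomorphisms $\cO_k^{(r)} \to \cB_k^{(r)}$ compatible with the actions.
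\end{proposition}
\begin{proof}
	Let $f \in \cB^{(r)}$ have flat lift $a$. The section $\rho'_k(f)s$ is the degree-zero term of $a \circledast_k^{\mathrm{F}} J_s$. Locally, $\rho'_k(f)$ is therefore a sum of operators $g \, \hbar_k^m (\hbar_k \nabla_{Z_1}) \cdots (\hbar_k \nabla_{Z_l})$ with $l + m \leq r$, where the functions $g$ and the vector fields $Z_i$ do not depend on $k$. By \eqref{Equation: connection}, on polarized sections we have
	\begin{equation*}
		\rho'_k(f) = \sum_{\lvert \alpha \rvert + m \leq r} a_{\alpha,m} \hbar_k^m (\hbar_k \partial_z)^\alpha
	\end{equation*}
	with smooth coefficients independent of $k$. Lemma \ref{Lemma: transverse operators} gives $\sum_m a_{\alpha,m} \hbar_k^m \in \cO$ for every $k$, so each $a_{\alpha,m}$ lies in $\cO$. Thus $\rho'(f) := (\rho'_k(f))_k$ is a section of $\cA^{(r)}$.

	Since $\nabla^{\mathrm{sym}}$ is a derivation, $J$ is multiplicative on tensor products, and $J_{\varepsilon_x^{(k)}}(x) = 1$. The degree-zero term of $a \circledast_k^{\mathrm{F}} 1$ is $f\vert_{\hbar = \hbar_k}$, so $\sigma(\rho'(f)) = f$. On the other hand, $\rho'$ is multiplicative and maps $\cB^{(r)}$ onto $\cA^{(r)}$ for $r = 0, 1$. It therefore does so for all $r$, and $\rho'$ is the inverse of $\sigma$. This gives $\cB^{(r)} = \cC_{M,\hbar}^{(r)}$ and $\rho'_k = \rho_k$. It also shows that $\star'$ satisfies \eqref{Equation: multiplicative}, so $\star' = \star$ by Proposition \ref{Proposition: star product}.

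	Finally, evaluation and the action give maps $\cO_k^{(r)} \to \cB_k^{(r)} \to \tD_{L^{(k)}}^{(r)}$, whose composite is bijective by Theorem \ref{Theorem: second}. Suppose that $a \in \cB_k^{(r)}$ acts by zero. Then $a \circledast_k^{\mathrm{F}} J_s = 0$ for all local polarized sections $s$. The series $J_s(x)$ can be prescribed to any finite order, and $a(x) \circledast_k^{\mathrm{F}}$ is a differential operator of finite order on formal power series. So this operator is zero, and hence $a(x) = 0$. The second map is thus injective, and both maps are bijective.
\end{proof}

\end{document}
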